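\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\imb}{\operatorname{imb}}
\newcommand{\HG}{\operatorname{G}}
\newcommand{\A}{\mathcal{A}}
\newenvironment{numbers}{\begin{enumerate}[label=\arabic*$^\circ$.]}{\end{enumerate}}

\title{Hamilton paths and lattice quotients for finite Coxeter groups}
\author{Claude}
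\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Hamilton paths in the Hasse graphs of lattice quotients of the weak order
on a finite Coxeter group $W$.
Such a path is known to exist for the weak order itself,
and for all of its quotients when $W$ is of type $A$, $B$ or $I_2(m)$.
We prove that it does not exist in general.
In types $H_3$ and $H_4$ there is a quotient whose Hasse graph is bipartite,
with colour classes of sizes $32$ and $30$.
We also determine exactly where this obstruction occurs:
a non-trivial bipartite quotient with unequal colour classes exists
if and only if $W$ has an irreducible factor of type $H_3$ or $H_4$.

\vskip .3cm
\noindent{\it Key words:} weak order, lattice congruences, Hamilton paths,
Gray codes, quotientopes, hyperplane arrangements
\end{abstract}

\section{Introduction}
\subsection{Overall}
The weak order turns a finite Coxeter group $W$ into a lattice (cf. \cite{BEZ}),
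whose Hasse graph is the Cayley graph of $W$ with respect to the simple reflections.
Many flip graphs and exchange graphs are obtained from it by passing to a lattice quotient.
Hypercubes and the flip graphs of triangulations of a convex polygon are the basic examples.
The lattices of torsion classes over quotients of
Dynkin preprojective algebras provide many more \cite{DIRRT}.
Reading \cite{R1} showed that every lattice quotient is described by a complete fan
which coarsens the Coxeter fan.
In types $A$ and $B$, Pilaud-Santos \cite{PS} and Padrol-Pilaud-Ritter \cite{PPR}
realized these fans by polytopes, known as quotientopes.

A Hamilton path in such a graph is a Gray code, that is,
a list of all the objects in which consecutive entries differ by one flip.
There are two general existence results.
Conway-Sloane-Wilks \cite{CSW} constructed Hamilton cycles in the Cayley graphs
of all finite Coxeter groups of rank at least two.
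Hoang-M\"utze \cite{HM} constructed Hamilton paths
for all lattice quotients in type $A$.
The second result was extended by Brenner-Cardinal-McConville-Merino-M\"utze \cite{BCMMM}
to quotients of lattices of regions of supersolvable arrangements,
which covers the types $B$ and $I_2(m)$.
For Hamilton cycles in other simplicial arrangements, see \cite{KSSW}.
Thus one may let either the group or the quotient vary,
and it is natural to ask whether one may let both vary.

\begin{question}\label{q}
Does the Hasse graph of every lattice quotient of the weak order
on every finite Coxeter group have a Hamilton path?
\end{question}

We will answer this question in the negative.
To our knowledge, no quotient without a Hamilton path was known before, in any type.

The obstruction that we use is classical:
a path in a bipartite graph alternates between the two colours.
It was applied to graphs of acyclic orientations by Savage-Squire-West \cite{SSW},
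and it is easy to find hyperplane arrangements whose chamber graphs have unequal colour classes.
Our task is to find one that is a lattice quotient of a Coxeter arrangement.
We will see that this is impossible unless $W$ contains $H_3$,
and that the same holds for bipartite quotients that do not come from arrangements.
We do not decide whether all quotients of types $D$, $E$ and $F_4$ have Hamilton paths.

\subsection{Contents}
The background on the weak order and its congruences is recalled in \S~\ref{sec:pre}.

In \S~\ref{sec:sub}, we record (Proposition~\ref{pp:adm})
which subarrangements of a Coxeter arrangement give lattice quotients.

In \S~\ref{sec:H}, we exhibit such a subarrangement in type $H_3$,
consisting of ten of the fifteen reflecting planes,
and count its chambers by colour (Proposition~\ref{pp:count}).
This answers Question~\ref{q} (Theorem~\ref{thm:main}).

In \S~\ref{sec:bal}, we prove that non-trivial bipartite quotients have equal colour classes
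in type $B$ (Proposition~\ref{pp:B}) and in the simply laced types (Proposition~\ref{pp:ADE}).
We also show (Proposition~\ref{pp:even}) that a group of even rank inherits this property
from its proper parabolic subgroups, which takes care of $F_4$ and $I_2(m)$.
The classification follows (Theorem~\ref{thm:class}).

In Appendix~\ref{app}, we give a second argument that the quotient of \S~\ref{sec:H}
has no Hamilton path.

\section{Preliminaries}\label{sec:pre}
\subsection{The weak order}
Let $W$ be a finite Coxeter group of rank $n$, with simple reflections $s_i$, $i\in I$,
acting on an $n$-dimensional Euclidean space $V$.
Let $\Phi=\Phi^+\sqcup-\Phi^+$ be its root system, with simple roots $\alpha_i$.
We normalize all roots to have the same length and regard them as linear forms on $V$.
For $S\subset\Phi^+$, denote by $\A_S$ the arrangement of the hyperplanes $\ker\gamma$, $\gamma\in S$.
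Its \emph{chamber graph} has the chambers as vertices,
two of them being adjacent if they share a facet.

The chambers of the Coxeter arrangement $\A_{\Phi^+}$ are the cones $wC$ for $w\in W$,
where $C$ is the cone on which all simple roots are positive.
Put
\[
    \Inv(w)=\{\gamma\in\Phi^+ \mid \gamma<0 \text{ on } wC\}.
\]
The \emph{weak order} is defined by $u\leq v$ if and only if $\Inv(u)\subset\Inv(v)$.
It is a lattice, which we also denote by $W$.
Its cover relations, or \emph{edges}, have the form $w\lessdot ws_i$.
The \emph{label} of such an edge is $w\alpha_i$, the unique element of $\Inv(ws_i)\setminus\Inv(w)$.

For $J\subset I$, let $W_J$ be the standard parabolic subgroup,
with positive roots $\Phi_J^+$ and longest element $w_0(J)$.
Each coset $wW_J$ is an interval of $W$, isomorphic to the weak order on $W_J$.
These cosets correspond bijectively to the (relatively open) faces of the Coxeter arrangement.
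The face corresponding to $wW_J$ has codimension $|J|$,
and it lies in the closure of $uC$ exactly when $u\in wW_J$.
See \cite{R3} for these facts.

\subsection{Polygons}
A \emph{rank two subsystem} is the set of all positive roots in a plane spanned by two roots.
It can be listed as $\gamma_1,\dots,\gamma_m$ in such a way that
\begin{gather}\label{eq:rank2}
    \gamma_k=\frac{\sin(k\pi/m)}{\sin(\pi/m)}\,\gamma_1
            +\frac{\sin((k-1)\pi/m)}{\sin(\pi/m)}\,\gamma_m .
\end{gather}
We call $\gamma_1,\gamma_m$ its \emph{end roots} and the others its \emph{inner roots}.
For an inner root, both coefficients in \eqref{eq:rank2} are at least $1$.

A \emph{polygon} of $W$ is a coset $wW_J$ with $|J|=2$.
It is the union of two maximal chains.
Their labels, read upwards, are $\gamma_1,\dots,\gamma_m$ and $\gamma_m,\dots,\gamma_1$
for some rank two subsystem, and every rank two subsystem occurs in this way.

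\subsection{Lattice quotients}
A \emph{congruence} on a lattice is an equivalence relation compatible with meets and joins.
It \emph{contracts} an edge if the two ends of the edge are equivalent.
We write $\overline{w}$ for the class of $w$,
and $\HG(L)$ for the undirected Hasse graph of a finite lattice $L$.
A quotient is \emph{trivial} if it has only one element.
The following facts are standard.

\begin{lemma}[{cf. \cite[\S~9-5]{R2}}]\label{lem:quot}
Let $L$ be the quotient of a finite lattice $K$ by a congruence.
\begin{numbers}
\item Every class is an interval of $K$.
    In particular, two elements are equivalent if and only if
    they are connected by contracted edges.
\item Two distinct classes are adjacent in $\HG(L)$ if and only if
    some edge of $K$ joins them.
\item The image of an interval $[u,v]$ is the interval $[\overline{u},\overline{v}]$,
    which is the quotient of $[u,v]$ by the restricted congruence.
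\item If $K=K_1\times K_2$, then $L=L_1\times L_2$ for some quotients $L_k$ of $K_k$.
\end{numbers}
\end{lemma}

The congruences of the weak order can be recognized on its polygons,
by the following result of Reading.

\begin{theorem}[{\cite[Theorem~9-6.5]{R2}, cf. \cite[\S~10-3]{R3}}]\label{thm:R}
A set $E$ of edges of $W$ is the set of edges contracted by some congruence
if and only if every polygon satisfies the following condition.
Whenever $E$ contains an edge of the polygon labelled by an end root,
it also contains the other edge of the polygon with that label,
and all edges of the polygon labelled by inner roots.
\end{theorem}

\subsection{Imbalance}
We say that a finite lattice $L$ is \emph{bipartite} if $\HG(L)$ is.
In this case there is a unique function $\varepsilon\colon L\to\{\pm1\}$
that equals $1$ at the minimum and changes sign along every edge.
Define the \emph{imbalance} of $L$ to be
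\[
    \imb(L)=\sum_{x\in L}\varepsilon(x),
\]
and call $L$ \emph{balanced} if $\imb(L)=0$.
An interval of a bipartite lattice is bipartite,
and the sum of $\varepsilon$ over it equals its imbalance up to sign.
For bipartite lattices $L_1$ and $L_2$ we have
\begin{gather}\label{eq:prod}
    \imb(L_1\times L_2)=\imb(L_1)\cdot\imb(L_2).
\end{gather}

\begin{lemma}\label{lem:parity}
Let $L$ be bipartite.
Any family of disjoint paths that covers the vertices of $\HG(L)$
has at least $|\imb(L)|$ members,
and any matching misses at least $|\imb(L)|$ vertices.
\end{lemma}
\begin{proof}
The sum of $\varepsilon$ over the vertices of a path is $0$ or $\pm1$,
and its sum over the two ends of an edge is $0$.
\end{proof}

\section{Quotients from subarrangements}\label{sec:sub}
In this section, we specialize Theorem~\ref{thm:R} to the congruences that delete whole hyperplanes.
Lattice homomorphisms given by deleting hyperplanes also appear in \cite{R4}.
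For $S\subset\Phi^+$, define
\[
    u\equiv_S v \quad\Longleftrightarrow\quad \Inv(u)\cap S=\Inv(v)\cap S .
\]
The classes of $\equiv_S$ correspond to the chambers of $\A_S$.

\begin{lemma}\label{lem:conn}
We have $u\equiv_S v$ if and only if $u$ and $v$ are connected by edges
whose labels are not in $S$.
\end{lemma}
\begin{proof}
Such an edge does not change $\Inv(w)\cap S$.
Conversely, a generic line segment from $uC$ to $vC$ gives a path from $u$ to $v$ in $\HG(W)$
whose labels are the roots that lie in exactly one of $\Inv(u)$ and $\Inv(v)$.
\end{proof}

\begin{definition}
A subset $S\subset\Phi^+$ is \emph{admissible} if it contains both end roots
of every rank two subsystem that has an inner root in $S$.
\end{definition}

\begin{proposition}\label{pp:adm}
The relation $\equiv_S$ is a congruence if and only if $S$ is admissible.
In this case, the Hasse graph of the quotient $L_S$ is the chamber graph of $\A_S$.
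It is bipartite, with
\[
    \varepsilon(\overline{w})=(-1)^{|\Inv(w)\cap S|}.
\]
\end{proposition}
\begin{proof}
Let $E$ be the set of edges whose labels are not in $S$.
By Lemma~\ref{lem:conn} and Lemma~\ref{lem:quot}~$1^\circ$,
the relation $\equiv_S$ is a congruence if and only if
$E$ is the set of edges contracted by a congruence.
For this set $E$, the condition in Theorem~\ref{thm:R} says that
a rank two subsystem with an end root outside $S$ has all its inner roots outside $S$.
This is admissibility.

Two distinct chambers of $\A_S$ share a facet if and only if
they contain adjacent chambers of the Coxeter arrangement.
So Lemma~\ref{lem:quot}~$2^\circ$ identifies the two graphs.
Crossing a facet changes the sign of exactly one root in $S$, which gives the last assertion.
\end{proof}

\begin{lemma}\label{lem:parabolic}
If $S\subset\Phi_J^+$ is admissible for $W_J$, then it is admissible for $W$,
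and the two quotients have isomorphic Hasse graphs.
Any union of admissible sets is admissible.
\end{lemma}
\begin{proof}
An inner root is a positive combination of the two end roots.
If it is supported on $J$, then so are they, and the whole subsystem lies in $\Phi_J^+$.
The arrangement defined by $S$ in $V$ is the product of a vector space with
the arrangement defined by $S$ for $W_J$, so the chamber graphs agree.
The last assertion is clear from the definition.
\end{proof}

\section{A quotient without Hamilton paths}\label{sec:H}
Let $W$ be of type $H_3$, where $s_1s_2$ has order $5$ and $s_2s_3$ has order $3$.
Put $\tau=(1+\sqrt5)/2$, so that $\tau^2=\tau+1$.
We write $(a,b,c)$ for $a\alpha_1+b\alpha_2+c\alpha_3$.
The simple reflections $s_1,s_2,s_3$ send this vector to
\[
    (\tau b-a,\,b,\,c),\qquad (a,\,\tau a+c-b,\,c),\qquad (a,\,b,\,b-c)
\]
respectively, and the fifteen positive roots are
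\[
\begin{array}{lll}
    \beta_1=(1,0,0),\qquad       & \beta_6=(0,0,1),              & \beta_{11}=(1,\tau,\tau),\\
    \beta_2=(\tau,1,0),          & \beta_7=(0,1,1),              & \beta_{12}=(\tau,\tau^2,\tau),\\
    \beta_3=(\tau,\tau,0),       & \beta_8=(\tau,1,1),           & \beta_{13}=(\tau^2,\tau^2,1),\\
    \beta_4=(1,\tau,0),          & \beta_9=(\tau,\tau,\tau),     & \beta_{14}=(\tau^2,\tau^2,\tau),\\
    \beta_5=(0,1,0),             & \beta_{10}=(\tau,\tau^2,1),\qquad & \beta_{15}=(\tau^2,2\tau,\tau).
\end{array}
\]
Consider the set
\begin{gather}\label{eq:S}
    S=\{\beta_1,\dots,\beta_{10}\}.
\end{gather}
First, we check that it defines a lattice quotient.

\begin{lemma}\label{lem:Sadm}
The set $S$ is admissible.
\end{lemma}
\begin{proof}
Suppose that $\gamma\in S$ is an inner root of a rank two subsystem
with end roots $\alpha$ and $\alpha'$, where $\alpha\notin S$.
By \eqref{eq:rank2}, we have
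\begin{gather}\label{eq:dom}
    \gamma\geq\alpha+\alpha'
\end{gather}
in each of the three coordinates.
The first coordinate of $\gamma$ is at most $\tau$,
so $\alpha$ is $\beta_{11}$ or $\beta_{12}$.
Then the third coordinate of $\gamma$ is at least $\tau$, which forces $\gamma=\beta_9$.
Comparing second coordinates, we get $\alpha=\beta_{11}$.
Now \eqref{eq:dom} gives $\alpha'\leq(\tau-1,0,0)$.
This is impossible, since $\tau-1<1$ and every positive root has a coordinate that is at least $1$.
\end{proof}

Next, we count the elements of the quotient by colour.

\begin{proposition}\label{pp:count}
The lattice $L_S$ has $62$ elements and $\imb(L_S)=2$.
\end{proposition}
\begin{proof}
Use the linear forms $x=\alpha_1$, $y=\alpha_2$, $z=\alpha_3$ as coordinates on $V$.
The roots $\beta_1,\dots,\beta_5$ do not involve $z$,
and they cut the $(x,y)$-plane into ten open sectors.
For $6\leq j\leq10$, the root $\beta_j$ is a positive multiple of $z+f_j(x,y)$, where
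\[
    f_6=0,\quad f_7=y,\quad f_8=\tau x+y,\quad f_9=x+y,\quad f_{10}=\tau x+\tau^2y .
\]
A chamber of $\A_S$ is determined by the sector over which it lies, together with the set
\[
    N=\{j \mid 6\leq j\leq 10,\ f_j<-z\}
\]
of those indices for which $\beta_j$ is negative on it.
The sets $N$ that occur over a sector are the initial segments of
the orderings of $f_6,\dots,f_{10}$ at generic points of that sector.

The differences $f_j-f_i$ are as follows.
\begin{gather}\label{eq:table}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccc}
         & j=7     & j=8         & j=9                & j=10\\ \hline
    i=6  & \beta_5 & \beta_2     & \tau^{-1}\beta_3   & \tau\beta_4\\
    i=7  &         & \tau\beta_1 & \beta_1            & \beta_3\\
    i=8  &         &             & -\tau^{-1}\beta_1  & \tau\beta_5\\
    i=9  &         &             &                    & \tau^{-1}(x+\tau^2y)
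\end{array}
\end{gather}
All of them have constant sign on every sector, except for $f_{10}-f_9$.
The line $x+\tau^2y=0$ passes through exactly two sectors, namely
\[
    \Sigma=\{y>0,\ x<-\tau y\}\qquad\text{and}\qquad-\Sigma .
\]

On each of the other eight sectors, the ordering of the $f_j$ is constant.
Hence six chambers lie over it, with $|N|=0,1,\dots,5$,
and their total contribution to the imbalance is zero.

On $\Sigma$, the roots $\beta_1,\dots,\beta_4$ are negative and $\beta_5$ is positive.
By \eqref{eq:table}, we have
\[
    f_8<f_9,f_{10}<f_6<f_7
\]
there, and both orders of $f_9$ and $f_{10}$ occur.
Hence seven chambers lie over $\Sigma$, with $N$ equal to
\[
    \emptyset,\quad\{8\},\quad\{8,9\},\quad\{8,10\},\quad\{8,9,10\},\quad
    \{6,8,9,10\},\quad\{6,7,8,9,10\}.
\]
By Proposition~\ref{pp:adm}, their signs are $(-1)^{4+|N|}$, which sum to $1$.
The chambers over $-\Sigma$ are the negatives of these.
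Since $|S|$ is even, opposite chambers have the same sign, so these also contribute $1$.

In total, there are $8\cdot6+2\cdot7=62$ chambers and the imbalance is $2$.
\end{proof}

We can now answer Question~\ref{q}.

\begin{theorem}\label{thm:main}
Let $W$ be a finite Coxeter group with an irreducible factor of type $H_3$ or $H_4$.
Then the weak order on $W$ has a lattice quotient whose Hasse graph is bipartite,
with colour classes of sizes $32$ and $30$.
This graph has no Hamilton path and no perfect matching.
\end{theorem}
\begin{proof}
The group $W$ has a standard parabolic subgroup of type $H_3$.
By Lemmas~\ref{lem:Sadm} and~\ref{lem:parabolic},
the corresponding copy of \eqref{eq:S} is admissible for $W$.
Propositions~\ref{pp:adm} and~\ref{pp:count} give the quotient and its colour classes,
and Lemma~\ref{lem:parity} gives the rest.
\end{proof}

\begin{remark}
The fan of $\A_S$ is the normal fan of the zonotope $\sum_{\beta\in S}[0,\beta]$.
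Thus the graph in Theorem~\ref{thm:main} is the edge graph of a three-dimensional quotientope.
\end{remark}

\begin{example}
In type $H_4$, there is also an example in which no simple reflection is identified with the identity.
Let $s_3s_4$ have order $3$ and put $S'=S\cup\{\alpha_4,\alpha_3+\alpha_4\}$.
This is the union of $S$ and $\Phi^+_{\{3,4\}}$, so it is admissible by Lemma~\ref{lem:parabolic}.
Since $\alpha_3$ has constant sign on each chamber of $\A_S$,
the two new hyperplanes cut that chamber into three,
on which $0$, $1$ and $2$ of the new roots are negative.
Therefore $L_{S'}$ has $186$ elements and imbalance $2$.
\end{example}

\begin{corollary}
The number of disjoint paths needed to cover the Hasse graph
of a lattice quotient of a finite weak order is unbounded.
\end{corollary}
\begin{proof}
The lattice $L_S^{\,k}$ is a quotient of the weak order of type $H_3^{\,k}$.
Its imbalance is $2^k$ by \eqref{eq:prod}, and Lemma~\ref{lem:parity} applies.
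\end{proof}

\section{Balancedness in the other types}\label{sec:bal}
In this section, we show that the hypothesis of Theorem~\ref{thm:main}
is necessary for a counterexample of this kind.
Here we allow all congruences, not only those of \S~\ref{sec:sub}.
Call a finite Coxeter group \emph{balanced} if all non-trivial bipartite lattice quotients
of its weak order are balanced.
The trivial group is balanced vacuously.

\begin{lemma}\label{lem:product}
A product of balanced Coxeter groups is balanced.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:quot}~$4^\circ$, a non-trivial bipartite quotient is a product of quotients.
These are isomorphic to intervals of it and hence bipartite,
and at least one of them is non-trivial.
Now use \eqref{eq:prod}.
\end{proof}

\subsection{Type $B$}
We use the decomposition into chains that underlies the Gray codes in \cite{HM} and \cite{BCMMM}.

\begin{proposition}\label{pp:B}
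The Coxeter group of type $B_n$ is balanced.
\end{proposition}
\begin{proof}
Use induction on $n$, starting from the trivial group.
Let $W_J$ be the standard parabolic subgroup of type $B_{n-1}$,
and let $z\in W$ be the element with $\Inv(z)=\Phi^+\setminus\Phi^+_J$.
The interval $[e,z]$ consists of the $2n$ minimal representatives of the cosets $W_Jw$.
Since $z$ has length $2n-1$, this interval is a chain.
For $x\in W_J$, we have
\[
    \Inv(xz)=\Inv(x)\sqcup\Inv(z),
\]
so $xz=x\vee z$, and $[x,xz]\cong[e,z]$ is a chain.
These chains are the fibres of the map $w\mapsto w\wedge w_0(J)$,
because $\Inv(w\wedge w_0(J))=\Inv(w)\cap\Phi_J^+$.

Let $L$ be a non-trivial bipartite quotient of $W$, and let $L_J$ be the image of $W_J$ in $L$.
By Lemma~\ref{lem:quot}~$3^\circ$, the intervals
\[
    [\overline{x},\,\overline{x}\vee\overline{z}],\qquad \overline{x}\in L_J,
\]
are chains and they cover $L$.
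They are pairwise disjoint, since the meet of any element of such an interval
with $\overline{w_0(J)}$ is $\overline{x}$.
As the signs alternate along a chain, we obtain
\begin{gather}\label{eq:chains}
    \imb(L)=\sum_{\overline{x}\in L_J}
    \frac{\varepsilon(\overline{x})+\varepsilon(\overline{x}\vee\overline{z})}{2}.
\end{gather}

Every edge of $L_J$ comes from an edge $x\lessdot y$ of $W_J$ that is not contracted.
Then $xz\lessdot yz$ is an edge of $W$.
It is not contracted either, as we see by taking meets with $w_0(J)$.
So both $\varepsilon(\overline{x})$ and $\varepsilon(\overline{x}\vee\overline{z})$
change sign along every edge of $L_J$, and their product is constant on $L_J$.
By \eqref{eq:chains}, $\imb(L)$ equals either $0$ or $\imb(L_J)$.

If $L_J$ is non-trivial, we are done by induction.
Otherwise $L$ is a chain.
The maximum of $W$ is the join of the simple reflections,
and the image of each of these is either the minimum or an atom of $L$.
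Hence $L$ has exactly two elements, and it is balanced.
\end{proof}

\subsection{Simply laced types}
Let $W$ be of type $A$, $D$ or $E$.
The \emph{root poset} is the order on $\Phi^+$ generated by the relations $\gamma<\gamma+\alpha_i$
between positive roots.

\begin{lemma}\label{lem:ideal}
Every bipartite lattice quotient of $W$ equals $L_S$ for some lower ideal $S$ of the root poset.
\end{lemma}
\begin{proof}
We claim that two edges with the same label $\gamma$ are either both contracted or both not contracted.
The edges labelled by $\gamma$ correspond to the chambers of the arrangement induced on $\ker\gamma$,
whose chamber graph is connected.
Two adjacent chambers there give the two edges labelled by $\gamma$ in some polygon.
So it suffices to treat this case.

If $\gamma$ is an end root of the polygon, the claim is part of Theorem~\ref{thm:R}.
Otherwise the polygon is a hexagon and $\gamma$ is its only inner root.
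Suppose that exactly one of the two edges is contracted.
By Theorem~\ref{thm:R}, none of the four edges labelled by end roots is contracted.
Then the image of the hexagon is a cycle of length five, by Lemma~\ref{lem:quot}.
This contradicts the assumption that the quotient is bipartite, and the claim follows.

Let $S$ be the set of labels of the edges that are not contracted.
By the claim and Lemma~\ref{lem:conn}, the congruence is $\equiv_S$.
Hence $S$ is admissible, by Proposition~\ref{pp:adm}.
If $\gamma$ and $\gamma+\alpha_i$ are positive roots,
then $\gamma,\gamma+\alpha_i,\alpha_i$ is a rank two subsystem with inner root $\gamma+\alpha_i$.
Therefore $S$ is a lower ideal.
\end{proof}

We need the following factorization.
It was conjectured by Sommers-Tymoczko \cite{ST}, who proved it in several types,
and it was established in general by Abe-Horiguchi-Masuda-Murai-Sato.

\begin{theorem}[\cite{AHMMS}, \cite{ST}]\label{thm:ST}
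Let $S$ be a lower ideal of the root poset, with $h_k$ roots of height $k$.
Let $m_1,\dots,m_{h_1}$ be the partition conjugate to $h_1\geq h_2\geq\cdots$.
Then
\[
    \sum_{Y}q^{|Y|}=\prod_{i=1}^{h_1}(1+q+\cdots+q^{m_i}),
\]
where $Y$ runs over the distinct sets of the form $\Inv(w)\cap S$, $w\in W$.
\end{theorem}

\begin{proposition}\label{pp:ADE}
The Coxeter groups of types $A$, $D$ and $E$ are balanced.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:ideal}, a non-trivial bipartite quotient is $L_S$ for a non-empty lower ideal $S$.
By Proposition~\ref{pp:adm}, its imbalance is the value at $q=-1$
of the polynomial in Theorem~\ref{thm:ST}.
The roots of height two in $S$ correspond to edges of the Dynkin diagram
that join simple roots in $S$.
They form a forest on $h_1\geq1$ vertices, so $h_2<h_1$.
Thus some $m_i$ equals $1$, and the polynomial is divisible by $1+q$.
\end{proof}

\subsection{Groups of even rank}
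Lemma~\ref{lem:ideal} has no analogue in type $F_4$,
since an octagon may be contracted to a hexagon along two edges with different labels.
Instead, we use an Euler relation, as in the usual proof of the Dehn-Sommerville equations.

\begin{proposition}\label{pp:even}
Let $W$ be a finite Coxeter group of even rank $n$.
If $W_J$ is balanced for every $J\subsetneq I$, then $W$ is balanced.
\end{proposition}
\begin{proof}
Let $L$ be a non-trivial bipartite quotient.
For a class $x\in L$, let $K_x$ be the union of the closures of the chambers $wC$, $w\in x$.
By Lemma~\ref{lem:quot}~$1^\circ$, the class $x$ is an interval $[u,v]$.
Hence $K_x$ is the convex cone given by
\[
    \gamma\leq0\quad\text{for }\gamma\in\Inv(u),\qquad
    \gamma\geq0\quad\text{for }\gamma\in\Phi^+\setminus\Inv(v).
\]
It has dimension $n$, and it is not all of $V$ because $L$ is non-trivial.
So it meets the unit sphere in a closed ball, while its interior is an open $n$-cell.
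Taking Euler characteristics with compact support, we get
\[
    \sum_{F\subset K_x}(-1)^{\dim F}=0,\qquad
    \sum_{F\subset \operatorname{int}K_x}(-1)^{\dim F}=(-1)^n,
\]
where $F$ runs over the faces of the Coxeter arrangement.
Therefore
\begin{gather}\label{eq:euler}
    \sum_{F\subset\partial K_x}(-1)^{n-\dim F}=-1 .
\end{gather}

The face corresponding to a coset $wW_J$ lies in $\partial K_x$
if and only if this coset meets $x$ and is not contained in $x$.
Multiplying \eqref{eq:euler} by $\varepsilon(x)$ and summing over $x\in L$, we obtain
\begin{gather}\label{eq:DS}
    \sum_{wW_J}(-1)^{|J|}\sum_{x\in\overline{wW_J}}\varepsilon(x)=-\imb(L).
\end{gather}
Here the outer sum is over all $J\subset I$ and all cosets $wW_J$
whose image $\overline{wW_J}$ in $L$ has more than one element.
By Lemma~\ref{lem:quot}~$3^\circ$, such an image is an interval of $L$
and a non-trivial bipartite quotient of $W_J$.
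By hypothesis, the inner sum vanishes unless $J=I$.
So \eqref{eq:DS} reads
\[
    (-1)^n\imb(L)=-\imb(L).
\]
As $n$ is even, $L$ is balanced.
\end{proof}

\subsection{The classification}
Putting the results together, we have the following theorem.

\begin{theorem}\label{thm:class}
For a finite Coxeter group $W$, the following are equivalent:
\begin{numbers}
\item $W$ has an irreducible factor of type $H_3$ or $H_4$.
\item The weak order on $W$ has a bipartite lattice quotient
    whose colour classes differ in size by at least two.
\item The weak order on $W$ has a non-trivial bipartite lattice quotient
    whose colour classes have different sizes.
\end{numbers}
\end{theorem}
\begin{proof}
Theorem~\ref{thm:main} gives $1^\circ\Rightarrow2^\circ$, and $2^\circ\Rightarrow3^\circ$ is clear.
For $3^\circ\Rightarrow1^\circ$, by Lemma~\ref{lem:product} it is enough to show that
the irreducible groups other than $H_3$ and $H_4$ are balanced.
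The types $A$, $B$, $D$ and $E$ are covered by Propositions~\ref{pp:B} and~\ref{pp:ADE}.
The remaining types $I_2(m)$ and $F_4$ have even rank,
and their proper standard parabolic subgroups are products of groups of types $A$ and $B$.
So they are balanced by Lemma~\ref{lem:product} and Proposition~\ref{pp:even}.
\end{proof}

For an individual irreducible group, Question~\ref{q} is now settled except in types $D$, $E$ and $F_4$.
In those types Theorem~\ref{thm:class} rules out the obstruction used here,
but it does not produce a Hamilton path.
We expect that no other obstruction appears.

\begin{conjecture}
All lattice quotients of the weak order on $W$ have Hamilton paths
if and only if $W$ has no irreducible factor of type $H_3$ or $H_4$.
\end{conjecture}

\appendix
\section{Counting modulo four}\label{app}
We give another argument that the quotient $L_S$ of \S~\ref{sec:H} has no Hamilton path.
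It does not require the sign of any individual chamber.

\begin{lemma}\label{lem:mod4}
Let $\A$ be a central arrangement with an even number of hyperplanes,
whose number of chambers is congruent to $2$ modulo $4$.
Then the colour classes of its chamber graph differ in size by at least two.
\end{lemma}
\begin{proof}
Opposite chambers are separated by all the hyperplanes, so they have the same colour.
Hence both colour classes have even size.
They cannot be equal, as the total is not divisible by $4$.
\end{proof}

By Euler's formula on the sphere, an essential central arrangement of planes in $\mathbb{R}^3$ has
\[
    2+2\sum_X(m_X-1)
\]
chambers, where $X$ runs over the intersection lines
and $m_X$ is the number of planes containing $X$.
For $\A_S$, the lines with $m_X\geq3$ can be read off from \eqref{eq:table}.
Listed by the indices of the roots that vanish on them, they are
\begin{gather*}
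    \{1,2,3,4,5\},\qquad\{1,7,8,9\},\\
    \{5,6,7\},\quad\{2,6,8\},\quad\{3,6,9\},\quad\{4,6,10\},\quad\{3,7,10\},\quad\{5,8,10\}.
\end{gather*}
These account for $10+6+6\cdot3=34$ of the $45$ pairs of planes,
so there are $11$ lines with $m_X=2$.
The number of chambers is therefore
\[
    2+2\,(4+3+6\cdot2+11)=62 .
\]
Since $|S|=10$, Lemmas~\ref{lem:mod4} and~\ref{lem:parity} show again that
$\HG(L_S)$ has no Hamilton path.

\end{document}
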